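\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{alg}[teo]{Algorithm}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\infl}{Inf}
\DeclareMathOperator{\arm}{Arm}

\title[Sharp threshold for majority dynamics: a short proof]{A short proof of the sharp threshold for two-dimensional majority dynamics percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves and Baldasso proved that box crossings in two-dimensional majority dynamics at a fixed time $t$ have a threshold window of polynomial size. We give a short proof of this theorem. It rests on one observation: a vertex affects an increasing event the most when its clock never rings. This bounds the total influence of all the randomness, clocks included, by $e^{t}$ times the derivative in the initial density, so the OSSS inequality applies without any quenched estimate. The resulting exponent does not depend on $t$. We also obtain exponential decay of one-arm probabilities away from criticality.
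\end{abstract}

\maketitle

\section{Introduction}

The OSSS inequality is now a standard route to sharp thresholds in dependent percolation. When the configuration is produced by a particle system, there is an obstacle: the inequality involves the influences of all the random inputs, whereas the derivative in the density involves only those of the initial state. In this note we show that, for monotone dynamics run for a finite time, the two can be compared in a few lines.

In majority dynamics, the vertices of $\Z^2$ start with independent opinions, equal to one (open) with probability $p$ and to zero (closed) otherwise. Every vertex has a rate-one Poisson clock. When the clock rings, the vertex adopts the opinion of the majority of its four neighbors, and keeps its own if they are evenly split. We write $\eta_t$ for the configuration at time $t$ and $\P_{p,t}$ for its law, and set
\[
p_c(t)=\inf\big\{p\in[0,1]:\P_{p,t}[\text{there is an infinite open path}]>0\big\}.
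\]
This function was introduced by Amir and Baldasso~\cite{amb}, who showed that it is continuous and that there is no percolation at $p_c(t)$.

For $\lambda>0$, let $H(\lambda n,n)$ be the event that an open path in $R_n=\{1,\dots,\lfloor\lambda n\rfloor\}\times\{1,\dots,n\}$ joins the left and right sides of $R_n$. Our purpose is to give a simpler proof of the following theorem of Alves and Baldasso~\cite{ab}.

\begin{teo}\label{t:main}
There exists $\gamma>0$ such that, for every $t\ge0$ and $\lambda>0$,
\[
\P_{p_c(t)-n^{-\gamma},t}[H(\lambda n,n)]\to0
\quad\text{and}\quad
\P_{p_c(t)+n^{-\gamma},t}[H(\lambda n,n)]\to1
\]
as $n\to\infty$.
\end{teo}

The lemma that we use to locate the threshold at $p_c(t)$ also gives the decay of connection probabilities. Distances are measured in the supremum norm $\|\cdot\|$. The ball and sphere of radius $n$ around $x$ are $B(x,n)$ and $\partial B(x,n)$. A \emph{path} makes nearest-neighbor steps, and a \emph{$*$-path} may also make diagonal ones.

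\begin{teo}\label{t:decay}
Let $t\ge0$ and $p\ne p_c(t)$. There exists $c=c(p,t)>0$ such that, for all $n$, each of the following events has $\P_{p,t}$-probability at most $c^{-1}e^{-cn}$.
\begin{enumerate}[(i)]
\item For $p<p_c(t)$: an open path joins $0$ to $\partial B(0,n)$; the closed $*$-cluster of $0$ has diameter $n$.
\item For $p>p_c(t)$: a closed $*$-path joins $0$ to $\partial B(0,n)$; the open cluster of $0$ has diameter $n$.
\end{enumerate}
\end{teo}

\begin{remark}
In~\cite{ab}, the exponent $\gamma$ is allowed to depend on $t$. The bound proved there in place of Theorem~\ref{t:decay} is $c^{-1}\exp\{-cn/(\log n)^{\varepsilon}\}$, and exponential decay is conjectured.
\end{remark}

\medskip
\noindent\textbf{Overview of the proofs.}
We regard the initial opinion of a vertex $x$ and its entire clock as a single random variable $X_x$. Two values of $X_x$ are extreme: ``open and never rings'' and ``closed and never rings''. By monotonicity, the outcome for any other value lies between the outcomes for these two. Thus, if $X_x$ matters at all, then the initial opinion of $x$ is pivotal as soon as the clock of $x$ is silent, and silence has probability $e^{-t}$. This is Proposition~\ref{prop:infl}, the new step of the proof.

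The rest follows the usual argument for Bernoulli percolation. We replace $\eta_t$ by a finite-range approximation and explore the crossing from a random line. A one-arm estimate shows that each variable is queried with polynomially small probability, and the OSSS inequality turns this into a lower bound on the derivative of the crossing probability.

Besides planar duality and Russo's formula, we use three general results: the correlation inequality of Harris, the Russo--Seymour--Welsh (RSW) theorem of K\"ohler-Schindler and Tassion, and the OSSS inequality. No result of~\cite{ab} is used. In particular, we prove the crossing estimates at $p_c(t)$, which~\cite{ab} takes as an input.

\medskip
\noindent\textbf{Related works.}
The outline from RSW estimates to revealment to OSSS is that of~\cite{ab}, and so is the exploration algorithm (see also~\cite{ahb}). The proofs differ in their treatment of the clocks. Following an idea of~\cite{abgm}, the authors of~\cite{ab} obtain the clocks by thinning a denser Poisson process, on which they condition. They then need a variance bound for conditional probabilities, quenched circuit and one-arm estimates, and a surgery at logarithmic scale, with polynomial cost, to convert a pivotal ring into a pivotal opinion. Proposition~\ref{prop:infl} replaces the surgery and makes the thinning and all quenched estimates unnecessary.

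Alves, Amir, Baldasso and Teixeira~\cite{aabt} treat Glauber dynamics, again through an enriched quenched construction and a comparison of pivotalities. We follow them in deriving critical crossing estimates from a finite-size criterion and~\cite{kst}. Our proof of that criterion is a classical block argument; compare~\cite{kesten}.

Applying OSSS to variables that contain a whole piece of a Poisson process is an idea of Duminil-Copin, Raoufi and Tassion~\cite{drt}. Their bound on resampling influences in Voronoi percolation, proved in the limit of small cells, is the closest relative of Proposition~\ref{prop:infl} that we know. Hartarsky and Silva~\cite{hs} prove an inequality of the same form for constrained-degree percolation, by a surgery of unbounded range.

\medskip
\noindent\textbf{Open problems.}
Our exponent is very small, while universality suggests a window of size $n^{-3/4+o(1)}$. Also, the scale from which our estimates hold grows with $t$, so they say nothing about the limiting configuration as $t\to\infty$.

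\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:basic} lists the tools, and Section~\ref{sec:construction} introduces the finite-range approximation. Influences are bounded in Section~\ref{sec:influence} and revealments in Section~\ref{sec:alg}. Theorem~\ref{t:main} is deduced in Section~\ref{sec:threshold}. Section~\ref{sec:critical} proves the critical crossing estimates and Theorem~\ref{t:decay}, and Section~\ref{sec:further} discusses other dynamics.

\section{Basic properties}\label{sec:basic}

From now on $t$ is fixed and $p_c=p_c(t)$. An update replaces the opinion at $x$ by the majority of five opinions, those of $x$ and of its neighbors. This rule is increasing, so $\P_{p,t}$ is stochastically increasing in $p$. The measure $\P_{p,t}$ is invariant under the symmetries of $\Z^2$. By a theorem of Harris~\cite{harris} (see~\cite[Theorem~II.2.14]{liggett}, or~\cite[Section~2.2]{amb} for this model), it satisfies the FKG inequality: any two increasing events are positively correlated, and so are any two decreasing events.

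Let $C(m,n)$ be the event that $[-m,m]\times[-n,n]$ is crossed from left to right by an open path. Let $A(L)$ be the event that an open path in $\{L\le\|x\|\le3L\}$ joins $\partial B(0,L)$ to $\partial B(0,3L)$. A star on an event means that open paths are replaced by closed $*$-paths.

We use planar duality in its standard forms~\cite{kesten}. In particular, a rectangle has an open horizontal crossing exactly when it has no closed vertical $*$-crossing, so
\begin{equation}\label{eq:dual}
\P_{p,t}[C(m,n)]+\P_{p,t}[C^*(n,m)]=1.
\end{equation}
A path realizing $A(L)$ crosses one of the four rotations of $[L,3L]\times[-3L,3L]$ in the short direction. The FKG inequality therefore gives
\begin{equation}\label{eq:annulus}
\P_{p,t}[A(L)]\le1-\big(1-\P_{p,t}[C(L,3L)]\big)^4\le4\,\P_{p,t}[C(L,3L)],
\end{equation}
and the same holds with stars.

\begin{teo}[RSW; {\cite[Theorem~1]{kst}}]\label{t:rsw}
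For each integer $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ with the following property. If a bond percolation measure $\P$ on $\Z^2$ is invariant under the lattice symmetries and satisfies the FKG inequality, then
\[
\P[C(\rho L,L)]\ge\psi_\rho\big(\P[C(L,\rho L)]\big)\quad\text{for all }L\ge1.
\]
\end{teo}

This applies to $\P_{p,t}$: declare an edge open when both its endpoints are open. In Section~\ref{sec:critical} we deduce the following estimates from it.

\begin{prop}[Critical crossings]\label{prop:critical}
We have $0<p_c<1$. Moreover:
\begin{enumerate}[(i)]
\item for each $\lambda>0$, $\P_{p_c,t}[H(\lambda n,n)]$ stays bounded away from $0$ and $1$ as $n\to\infty$;
\item there are an absolute constant $c_0\in(0,1)$ and $L_0=L_0(t)$ such that $\P_{p_c,t}[A(L)]$ and $\P_{p_c,t}[A^*(L)]$ are at most $1-c_0$ for all $L\ge L_0$.
\end{enumerate}
\end{prop}

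\medskip
\noindent\textbf{The OSSS inequality.}
Let $f$ be a $\{0,1\}$-valued function of finitely many i.i.d.\ variables $X_x$ with values in an arbitrary probability space. The \emph{influence} $\infl_x(f)$ is the probability that $f$ changes when $X_x$ is replaced by an independent copy. Consider an algorithm that determines $f$ by querying variables one at a time, each choice depending on the values already seen. Its \emph{revealment} $\delta_x$ is the probability that it queries $X_x$. Then
\begin{equation}\label{eq:osss}
\var(f)\le\sum_x\delta_x\infl_x(f).
\end{equation}
This is due to O'Donnell, Saks, Schramm and Servedio~\cite{osss}; see~\cite[Section~2.3]{drt} for general probability spaces. By averaging, it remains true if the algorithm uses additional independent randomness.

\section{The finite-range construction}\label{sec:construction}

Let $\mathscr P_x\subset(0,t]$ be the set of times at which the clock of $x$ rings, and put
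\[
X_x=(\eta_0(x),\mathscr P_x),\qquad x\in\Z^2.
\]
These variables are i.i.d.\ and determine $\eta_t$. We denote their joint law by $\P_p$.

For an integer $r\ge1$, let $\xi_r(z)$ be the opinion that $z$ would have at time $t$ if all clocks outside $B(z,r-1)$ were switched off. The field $\xi_r$ is translation invariant in law, and $\xi_r(z)$ depends only on the variables in $B(z,r)$. The usual cone-of-light estimate compares it with $\eta_t$.

\begin{lemma}\label{l:local}
There is an event $F_r(z)$, determined by the clocks in $B(z,r)$ and of probability at most $e^{4et-r}$, outside which $\xi_r(z)=\eta_t(z)$.
\end{lemma}

\begin{proof}
Let $F_r(z)$ be the event that there are a self-avoiding path $z=z_1,\dots,z_r$ and times $s_1>\dots>s_r$ with $s_i\in\mathscr P_{z_i}$. The expected number of such choices is at most $4^rt^r/r!=e^{-r}(4et)^r/r!\le e^{4et-r}$.

Suppose that $\xi_r(z)\ne\eta_t(z)$, and compare the two evolutions that define these values. If they ever disagree at some $y\in B(z,r-1)$, they first do so at a ring of $y$, and they must have disagreed strictly earlier at a neighbor of $y$. Start at $z$ and repeatedly move to such a neighbor. The times of first disagreement strictly decrease, and the first $r$ vertices visited lie in $B(z,r-1)$. Hence $F_r(z)$ occurs.
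\end{proof}

Consequently, if an event $E$ depends only on the opinions in a finite set $S$, then
\begin{equation}\label{eq:approx}
\big|\P_p[\xi_r\in E]-\P_{p,t}[E]\big|\le|S|\,e^{4et-r}\quad\text{for all }p.
\end{equation}
In particular, $p\mapsto\P_{p,t}[E]$ is a uniform limit of polynomials, so it is continuous.

When studying $R_n$, we take
\[
r=\lceil n^{1/4}\rceil,\qquad m=\lceil n^{1/2}\rceil,\qquad\xi=\xi_r.
\]
Let $\arm_n(x)$ be the event that a path which is open in $\xi$ joins $B(x,r+1)$ to $\partial B(x,m)$. Set $\nu=c_0/12$.

\begin{prop}[One-arm estimate]\label{prop:arm}
For $n$ large enough, depending only on $t$, we have $\P_p[\arm_n(x)]\le n^{-\nu}$ if $p\le p_c$, and $\P_p[\arm^*_n(x)]\le n^{-\nu}$ if $p\ge p_c$.
\end{prop}

\begin{proof}
Take $x=0$ and $p\le p_c$. Let $L_j=4^jr$ for $1\le j\le J=\lfloor\log_4(m/(3r))\rfloor$. On $\arm_n(0)$, all the events $\{\xi\in A(L_j)\}$ occur. They are independent, since they depend on the variables in the disjoint annuli $\{L_j-r\le\|y\|\le3L_j+r\}$. For large $n$, monotonicity, Proposition~\ref{prop:critical}(ii) and~\eqref{eq:approx} bound the probability of each by
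\[
1-c_0+(2m+1)^2e^{4et-r}\le1-c_0/2.
\]
Also $J\ge\frac16\log n$ for large $n$, so $(1-c_0/2)^J\le n^{-\nu}$. The starred case is identical.
\end{proof}

\section{Influence and pivotality}\label{sec:influence}

We come to the main step. The influences below are those of the variables $X_x$, so the opinion and the clock are resampled together.

\begin{prop}\label{prop:infl}
Let $E$ be an increasing event depending on finitely many vertices, let $r\ge1$, and let $f=\mathbf 1\{\xi_r\in E\}$. For every $p\in(0,1)$,
\[
\sum_x\infl_x(f)\le e^{t}\,\frac{d}{dp}\E_p[f].
\]
\end{prop}

\begin{proof}
For $i\in\{0,1\}$, let $f^{x,i}$ be the value of $f$ when $X_x$ is replaced by $(i,\emptyset)$, so that $x$ holds opinion $i$ at all times. Whatever the value of $X_x$,
\begin{equation}\label{eq:sandwich}
f^{x,0}\le f\le f^{x,1}.
\end{equation}
To see this, fix $z$ and run the evolution defining $\xi_r(z)$ with each of the three inputs. The three configurations are ordered at time zero. At $x$ they remain ordered, because the lower one always equals $0$ there and the upper one always equals $1$. At any other vertex they apply the same increasing rule at the same times, which preserves the order.

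The two bounds in~\eqref{eq:sandwich} do not depend on $X_x$. Hence resampling $X_x$ can change $f$ only on the event $V_x=\{f^{x,0}\ne f^{x,1}\}$, and this event is independent of $X_x$. Call $x$ \emph{pivotal} if flipping $\eta_0(x)$ changes $f$. If $V_x$ occurs and $\mathscr P_x=\emptyset$, then $x$ is pivotal. Therefore
\[
\infl_x(f)\le\P_p[V_x]=e^t\,\P_p[V_x,\ \mathscr P_x=\emptyset]\le e^t\,\P_p[x\text{ is pivotal}].
\]
Given the clocks, $f$ is an increasing function of the initial opinions in a fixed finite set. Russo's formula, averaged over the clocks, gives $\sum_x\P_p[x\text{ is pivotal}]=\frac{d}{dp}\E_p[f]$.
\end{proof}

\section{A low-revealment algorithm}\label{sec:alg}

Fix $\lambda>0$ and let $f_n=\mathbf 1\{\xi\in H(\lambda n,n)\}$. In this section, open and closed refer to $\xi$. To \emph{examine} a vertex $z$ means to query all the variables in $B(z,r)$, which determines $\xi(z)$.

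\begin{alg}\label{alg}
Choose a column of $R_n$ uniformly at random and examine its vertices. As long as some unexamined vertex of $R_n$ has an examined open neighbor, examine the first such vertex in a fixed order. Return $1$ if the examined vertices contain an open horizontal crossing of $R_n$, and $0$ otherwise.
\end{alg}

A horizontal crossing meets every column, so this algorithm determines $f_n$. We use it for $p\le p_c$. For $p>p_c$ we use its dual version, which explores the closed $*$-clusters of a uniformly chosen row and returns $0$ exactly when it finds a closed vertical $*$-crossing.

\begin{prop}\label{prop:reveal}
For $n$ large enough, depending only on $t$ and $\lambda$, we have $\delta_x\le2n^{-\nu}$ for all $x\in\Z^2$ and all $p$.
\end{prop}

\begin{proof}
Let $p\le p_c$. Suppose that $X_x$ is queried and that the chosen column is at distance more than $m$ from $x$. Some $z\in B(x,r)$ is examined. Since $z$ is not in the column, one of its neighbors is joined to the column by an open path, so $\arm_n(x)$ occurs. For $p>p_c$ the same holds with rows and $\arm_n^*(x)$. In both cases, Proposition~\ref{prop:arm} gives
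\[
\delta_x\le\frac{2m+1}{\min\{\lfloor\lambda n\rfloor,n\}}+n^{-\nu}.
\]
As $\nu<1/2$, this is at most $2n^{-\nu}$ for large $n$.
\end{proof}

\section{Sharp thresholds}\label{sec:threshold}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $g_n(p)=\E_p[f_n]$. By~\eqref{eq:approx},
\begin{equation}\label{eq:close}
\sup_p\big|g_n(p)-\P_{p,t}[H(\lambda n,n)]\big|\le\lambda n^2e^{4et-r}\to0.
\end{equation}
For $p\in(0,1)$ we have $0<g_n(p)<1$, since the variables on which $f_n$ depends may all equal $(0,\emptyset)$ or all equal $(1,\emptyset)$. For large $n$, the OSSS inequality and Propositions~\ref{prop:infl} and~\ref{prop:reveal} give $g_n(1-g_n)\le2e^tn^{-\nu}g_n'$ on $(0,1)$. In terms of $\Phi_n=\log\frac{g_n}{1-g_n}$, this reads
\[
\Phi_n'\ge\tfrac12e^{-t}n^{\nu}.
\]
By Proposition~\ref{prop:critical}(i) and~\eqref{eq:close}, $\Phi_n(p_c)$ stays bounded. Taking $\gamma=\nu/2$ and integrating from $p_c$, we get $\Phi_n(p_c\pm n^{-\gamma})\to\pm\infty$. Thus $g_n(p_c-n^{-\gamma})\to0$ and $g_n(p_c+n^{-\gamma})\to1$, and~\eqref{eq:close} completes the proof.
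\end{proof}

\section{Critical crossings and exponential decay}\label{sec:critical}

It remains to prove Proposition~\ref{prop:critical} and Theorem~\ref{t:decay}. Both use the next lemma, which relies only on Lemma~\ref{l:local}.

\begin{lemma}[Finite-size criterion]\label{l:finite}
There are an absolute constant $\varepsilon>0$ and $L_0=L_0(t)$ such that the following holds for every $p$. If $\P_{p,t}[A(L)]<\varepsilon$ for some $L\ge L_0$, then
\[
\P_{p,t}[\text{an open path joins }0\text{ to }\partial B(0,n)]\le2^{-\lfloor n/L\rfloor}\quad\text{for all }n>6L.
\]
The same is true for $A^*(L)$ and closed $*$-paths.
\end{lemma}

\begin{proof}
Let $2\varepsilon=16^{-289}$, and choose $L_0$ so that $(6L+1)^2e^{4et-L}\le\varepsilon$ for all $L\ge L_0$. Call $v\in\Z^2$ \emph{bad} if $F_L(z)$ occurs for some $z\in B(Lv,3L)$, or if $\eta_t$ belongs to the translate of $A(L)$ by $Lv$. This event has probability at most $2\varepsilon$. By Lemma~\ref{l:local}, it is unchanged if $\eta_t$ is replaced by $\xi_L$ in its definition, so it depends only on the variables in $B(Lv,4L)$. Thus vertices at pairwise distance at least $9$ are bad independently.

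Suppose that an open path joins $0$ to $\partial B(0,n)$. Send each of its vertices $z$ to $v=\lfloor z/L\rfloor$, rounding each coordinate. The path meets $B(Lv,L)$ and, since $n>6L$, is not contained in $B(Lv,3L)$. So $v$ is bad. The image of the path therefore contains a self-avoiding $*$-path of bad vertices that starts at $0$ and has $k=\lfloor n/L\rfloor$ steps.

There are at most $8^k$ self-avoiding $*$-paths from $0$ with $k$ steps. Since $|B(0,8)|=289$, from each we can greedily select at least $k/289$ vertices at pairwise distance at least $9$. The probability in question is then at most $8^k(2\varepsilon)^{k/289}=2^{-k}$. The starred case is identical.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Let $U$ be the set of $p$ such that $\P_{p,t}[A(L)]<\varepsilon$ for some $L\ge L_0$, and define $U^*$ in the same way from $A^*(L)$. By continuity, both sets are open in $[0,1]$. Constant configurations do not evolve, so $0\in U$ and $1\in U^*$.

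For $p\in U$, Lemma~\ref{l:finite} rules out percolation. Now let $p\in U^*$. A closed $*$-circuit around the origin that passes through $(j,0)$, with $j\ge1$, reaches distance $j$ from that vertex. By Lemma~\ref{l:finite} and the Borel--Cantelli lemma, such circuits almost surely exist for only finitely many $j$. Hence some box is not surrounded by any closed $*$-circuit, and by duality there is an infinite open path.

We have shown that $U\subset[0,p_c]$ and $U^*\subset[p_c,1]$. Since these sets are open, $0<p_c<1$ and $p_c$ belongs to neither. Write $\P=\P_{p_c,t}$, and let $L\ge L_0$ and $\rho\ge3$. By~\eqref{eq:annulus}, both $C(L,3L)$ and $C^*(L,3L)$ have probability at least $\varepsilon/4$. Using~\eqref{eq:dual}, we obtain
\[
\P[C(L,\rho L)]\ge\varepsilon/4\quad\text{and}\quad\P[C(\rho L,L)]\le1-\varepsilon/4.
\]
Theorem~\ref{t:rsw} now gives
\begin{equation}\label{eq:box}
a_\rho\le\P[C(\rho L,L)]\le\P[C(L,\rho L)]\le1-a_\rho,
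\end{equation}
where $a_\rho=\min\{\psi_\rho(\varepsilon/4),\,1-\psi_\rho^{-1}(1-\varepsilon/4)\}>0$ depends only on $\rho$.

For (i), fix $\rho$ large in terms of $\lambda$. For every large $n$ there is $L\ge L_0$ such that both sides of $R_n$ have between $2L+1$ and $2\rho L+1$ vertices. Then $\P[H(\lambda n,n)]$ lies between the two probabilities in~\eqref{eq:box}.

For (ii), \eqref{eq:box} and~\eqref{eq:dual} show that $C(L,3L)$ and $C^*(L,3L)$ have probability at most $1-a_3$. By~\eqref{eq:annulus}, we may take $c_0=a_3^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decay}]
If $p<p_c$, then Theorem~\ref{t:main} with $\lambda=1/3$ and $n=6L+1$ implies $\P_{p,t}[C(L,3L)]\to0$. If $p>p_c$, the same theorem with $\lambda=3$ and $n=2L+1$, together with~\eqref{eq:dual}, implies $\P_{p,t}[C^*(L,3L)]\to0$. The two one-arm bounds now follow from~\eqref{eq:annulus} and Lemma~\ref{l:finite}.

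If the open cluster of $0$ has diameter $n$, it is surrounded by a closed $*$-circuit in $B(0,n+1)$ of diameter at least $n$. Some $x\in B(0,n+1)$ is then joined to $\partial B(x,n)$ by a closed $*$-path, and a union bound over $x$ completes (ii). Exchanging open paths and closed $*$-paths completes (i).
\end{proof}

\section{Further models}\label{sec:further}

The argument uses little about the majority rule. Give each ring an independent uniform mark $u\in[0,1]$, and include the marks at $x$ in $X_x$. At a ring, let $x$ become open if $u\le\phi$ and closed otherwise. Here $\phi$ is an increasing $[0,1]$-valued function of the opinions of $x$ and its neighbors, invariant under the lattice symmetries. The theorem of Harris still applies, and the proofs of Lemma~\ref{l:local} and Proposition~\ref{prop:infl} are unchanged.

The only other property we used is that constant configurations do not evolve, and it served only to show $0<p_c(t)<1$. Hence Theorems~\ref{t:main} and~\ref{t:decay} hold for all $t$ for the voter model and for zero-temperature Glauber dynamics, which were studied in~\cite{ab} and~\cite{aabt}, respectively. For any other rule of this form, such as heat-bath dynamics for the ferromagnetic Ising model at positive temperature, they hold at every time $t$ for which $0<p_c(t)<1$.

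\end{document}
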